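\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ms}{\mathsf{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ab}{{\operatorname{ab}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
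\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\Rt}{R(\!(t^{-1})\!)}

\newcounter{parno}
\renewcommand{\theparno}{\thesection.\arabic{parno}}
\newcommand{\parn}{\medskip\refstepcounter{parno}\noindent\textbf{\theparno.}\ }

\title[One dimensional representations and polynomial matrices]
{One dimensional representations of finite $W$-algebras and polynomial matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Topley's theorem on the irreducible components of the variety of
one dimensional representations of a finite $W$-algebra of classical type. We write the points
of the Slodowy slice as polynomial matrices, and use Gaussian elimination to show that the
vanishing scheme of the Poisson bracket is defined by squarefree monomials. The argument
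treats all nilpotent orbits at once, and requires neither Yangians nor the fine structure of sheets.
\end{abstract}

\maketitle

\section{Introduction}

\parn Let $G$ be a connected simple algebraic group over $\C$ with Lie algebra $\g$, and let
$\{e,h,f\}\subseteq \g$ be an $\fsl_2$-triple. The finite $W$-algebra $U(\g,e)$ is a filtered
quantization of the Poisson algebra $S(\g,e)=\C[e+\g^f]$ of functions on the Slodowy slice
\cite{Pr02,GG02}. Its one dimensional representations give rise to completely prime primitive
ideals of $U(\g)$. They are the closed points of
$$\E(\g,e):=\Spec U(\g,e)^\ab,$$
where $U(\g,e)^\ab$ is the quotient by the ideal generated by all commutators.

A \emph{sheet} of $\g$ is an irreducible component of one of the sets
$\{x\in\g\mid\dim\g^x=k\}$. The \emph{Katsylo variety} $e+X$ is the intersection of $e+\g^f$
with the union of the sheets through $e$. Write $\Comp$ for the set of irreducible components.
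For $\g$ classical, Premet \cite[Theorem~1.2]{Pr10} constructed a surjection
\begin{equation}\label{e:Premet}
\Comp\E(\g,e)\onto\Comp(e+X)
\end{equation}
such that every component of $e+X$ has a preimage of the same dimension. (For rigid $e$ the
variety $e+X$ is a point, and the assertion is that $\E(\g,e)$ is finite and nonempty; see
\cite[\S3]{Pr10} and \cite[Theorem~1.2.3(1)]{Lo10}.) Our purpose is to give a simple proof of the
following result of Topley \cite[Theorem~1.1]{To23}.

\begin{Theorem}\label{T:main}
Let $\g$ be simple of type {\sf A}, {\sf B}, {\sf C} or {\sf D}, and let $e\in\g$ be any nilpotent
element. Then \eqref{e:Premet} is bijective and preserves dimensions.
\end{Theorem}

Type {\sf A} is due to Premet \cite{Pr10}, and the case where $e$ lies in a single sheet to
Premet and Topley \cite{PT14}. The theorem fails in exceptional types; see \cite{BG18}.

\parn Let $S(\g,e)^\ab$ be the quotient of $S(\g,e)$ by the ideal generated by all Poisson
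brackets, and put $\Fc(\g,e):=\Spec S(\g,e)^\ab$. Topley's strategy, which we follow, is to deduce
Theorem~\ref{T:main} from the reducedness of $\Fc(\g,e)$.

In \cite{To23} reducedness is first proved for distinguished $e$. Dirac reduction of the shifted
Yangians of \cite{BK06} gives a presentation of $S(\g,e)$, and hence some equations for the
tangent cone of $\Fc(\g,e)$. These are shown to suffice by means of the Kempken--Spaltenstein
algorithm \cite{PT14}, the smoothness of sheets \cite{Im05}, and a transversality theorem of
Bulois. The remaining orbits are reached through Lusztig--Spaltenstein induction and Weinstein's
splitting theorem, and a further reduction modulo $p$ compares $\Fc(\g,e)$ with the asymptotic
cone of $\E(\g,e)$. The Yangian presentations have since been extended and quantized
\cite{TT24,LPTTW25}, and the theorem has been applied to induced ideals \cite{GTW23}, but we know
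of no other proof.

\parn We replace all of these steps by a direct calculation of $\Fc(\g,e)$. Put $\ve=1$ for
$\g=\fso_N$ and $\ve=-1$ for $\g=\fsp_N$. Let $\lambda_1\le\dots\le\lambda_n$ be the sizes of the
Jordan blocks of $e$, and set $\lambda_0=0$. Call an index $1\le i\le n$ \emph{single} if
$(-1)^{\lambda_i}=-\ve$. Consider the affine space of tuples
$(q,y)=(q_1,\dots,q_n,y_1,\dots,y_{n-1})$ in which
\begin{itemize}
\item $q_i(t)$ is a monic polynomial of degree $\lambda_i-\lambda_{i-1}$, which is even or odd
according to the parity of its degree;
\item $y_i$ is a scalar, which is zero unless both $i$ and $i+1$ are single.
\end{itemize}
Let $X_\lambda$ be the closed subscheme defined by
\begin{equation}\label{e:relations}
y_i\,q_i(0)=0\quad(1\le i\le n-1),\qquad
y_i\,y_{i+1}=y_i\,q_{i+2}(0)=0\quad(1\le i\le n-2).
\end{equation}
Each $q_i(0)$ is $0$, $1$ or one of the coordinates. Thus the ideal of $X_\lambda$ is generated
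by squarefree monomials, and so $X_\lambda$ is reduced.

\begin{Theorem}\label{T:presentation}
For every nilpotent element $e$ of $\g=\fso_N$ or $\fsp_N$ there is an isomorphism of schemes
$\Fc(\g,e)\cong X_\lambda$.
\end{Theorem}

For distinguished $\lambda$ with $\lambda_1>1$, the scheme $X_\lambda$ is the combinatorial
Katsylo variety of \cite[\S8]{To23}, where it is identified with the tangent cone of $\Fc(\g,e)$.

The components of $X_\lambda$ are coordinate subspaces, so the dimensions in
Theorem~\ref{T:main} can be read off from \eqref{e:relations}. For example, if $\g=\fsp_{12}$ and
$\lambda=(2,4,6)$ then $q_i=t^2+c_i$ and the equations are $y_1c_1=y_2c_2=y_1y_2=y_1c_3=0$. Hence
$\E(\g,e)$ has three components, of dimensions $3$, $3$ and $2$.

\parn To prove Theorem~\ref{T:presentation} we attach to $x\in e+\g^f$ an $n\times n$ polynomial
matrix $A(t)$ which presents the natural module, with $t$ acting as $x$. If the Poisson bracket
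vanishes at $x$, then an infinitesimal symmetry of $A$ over Laurent series is polynomial as soon
as its upper triangular part is (Lemma~\ref{L:key}). The Gauss decomposition of $A$ supplies two
families of such symmetries, and their polynomiality yields the equations of $X_\lambda$.

The matrix model is not new. In type {\sf A} it is a form of the Mirkovi\'c--Vybornov isomorphism
\cite{MV22}, and Lu--Wang--Weekes \cite{LWW25} obtained an orthogonal and symplectic version for a
class of even orbits, using \cite{To23}. The description of $A$ as the inverse of a block of
$(t-x)^{-1}$ is a generalised quasideterminant, as in \cite{DKV18}. Gauss decomposition is the
usual source of Drinfeld generators for Yangians and twisted Yangians \cite{BK06,LPTTW25}. We never
calculate a Poisson bracket in this model, and we prove the few facts about it that we need.

Apart from textbook material, the proof quotes three results: the properties of \eqref{e:Premet}
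stated above, the description of $\gr U(\g,e)$ recalled in Section~\ref{ss:Poisson}, and the fact
that an injective polynomial map $\C^k\to\C^k$ is an isomorphism of varieties \cite{Ru95}.

\parn The paper is organised as follows. In Section~\ref{s:general} we characterise $\Fc(\g,e)$
through the cokernel of $\ad x$, and prove a lemma on filtered deformations of reduced algebras.
Section~\ref{s:matrices} introduces the matrix model and disposes of type {\sf A}. In
Section~\ref{s:abelian} we prove Theorem~\ref{T:presentation} and deduce Theorem~\ref{T:main}.

\subsection*{Notation and conventions}
The letter $R$ denotes an arbitrary commutative $\C$-algebra, possibly with nilpotent elements,
and $W_R:=W\otimes R$ for a vector space $W$. The degree of an element of $\Rt$ is the largest
power of $t$ occurring in it, and $O(t^{-1})$ stands for a matrix whose entries have negative
degree. Matrix units are written $E_{ij}$. The $i$-eigenspace of $\ad h$ is $\g(i)$.

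\section{Generalities on abelian quotients}\label{s:general}

\subsection{The vanishing scheme of the Poisson bracket}\label{ss:Poisson}
Identify $\g$ with $\g^*$ by a non-degenerate invariant symmetric form $\kappa$. Let $\m$ be the
sum of $\bigoplus_{i\le-2}\g(i)$ and a Lagrangian subspace of $\g(-1)$ for the form
$\kappa(e,[\cdot,\cdot])$, and let $M\subseteq G$ be the corresponding unipotent group. The
following facts are Lemma~2.1, \S3.2 and Theorem~4.1 of \cite{GG02}. The action map
$M\times(e+\g^f)\to e+\m^\perp$ is an isomorphism. The Kazhdan filtration of $U(\g,e)$ is
non-negative with finite dimensional pieces, and $\gr U(\g,e)=\C[e+\g^f]$ with Poisson bracket
$$\{a,b\}(x)=\kappa\big(x,[\nabla\tilde a(x),\nabla\tilde b(x)]\big).$$
Here $\tilde a\in\C[\g]$ is any extension of $a$ whose restriction to $e+\m^\perp$ is
$M$-invariant, and likewise for $\tilde b$. We also allow $\g=\gl_N$, in which case $S(\g,e)$ is
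obtained from $S(\fsl_N,e)$ by adjoining one Poisson central variable.

If $\gamma$ is the cocharacter attached to $h$, then $s\mapsto s^2\Ad\gamma(s)^{-1}$ is an action
of $\C^\times$ which contracts $e+\g^f$ to $e$.

\begin{Lemma}\label{L:cokernel}
An element $x\in e+\g^f_R$ is an $R$-point of $\Fc(\g,e)$ if and only if $\g_R/[x,\g_R]$ is a free
$R$-module of rank $\dim\g^f$. The variety of closed points of $\Fc(\g,e)$ is $e+X$.
\end{Lemma}

\begin{proof}
For a closed point $x$ of the slice, consider the map $[f,\g]\oplus\g^f\to\g$ given by
$(w,z)\mapsto[x,w]+z$. It is bijective for $x=e$ by $\fsl_2$-theory, and hence for all $x$ by the
contracting action. Its determinant is therefore a nonzero constant, so that
$\g_R=[x,[f,\g_R]]\oplus\g^f_R$ for every $R$-point $x$. For $\xi\in\g^e_R$ let $\pi_x(\xi)$ be the
component of $[x,\xi]$ in $\g^f_R$. Since $\g=\g^e\oplus[f,\g]$ we have
$$\g_R/[x,\g_R]\cong\g^f_R/\pi_x(\g^e_R).$$
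A surjection between free modules of the same finite rank is bijective, so this module is free of
rank $\dim\g^f$ exactly when $\pi_x=0$.

The functions $a_\xi=\kappa(\xi,\cdot)$ with $\xi\in\g^e$ generate $\C[e+\g^f]$, because $\kappa$
pairs $\g^e$ perfectly with $\g^f$. The first assertion will thus follow from the standard formula
\begin{equation}\label{e:bracket}
\{a_\xi,a_\eta\}(x)=\kappa(\pi_x(\xi),\eta),
\end{equation}
which may be checked at closed points. Put $\alpha=\nabla\tilde a_\xi(x)$. Then
$\alpha-\xi\in(\g^f)^\perp=[f,\g]$, and $M$-invariance gives
$[x,\alpha]\in\m^\perp=[x,\m]\oplus\g^f$. Changing the extension $\tilde a_\xi$ changes $\alpha$ by
an arbitrary element of $\m$, so we may assume that $[x,\alpha]\in\g^f$. Then
$[x,\alpha]=\pi_x(\xi)$, and pairing this with $\nabla\tilde a_\eta(x)\in\eta+(\g^f)^\perp$ gives
\eqref{e:bracket}.

The closed points of $\Fc(\g,e)$ are therefore the $x\in e+\g^f$ with $\dim\g^x=\dim\g^e$. A sheet
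through such a point is stable under the connected group $G\times\C^\times$, and so it contains the
limit $e$ of $x$ under the contracting action. Hence these points form $e+X$.
\end{proof}

\subsection{Filtered deformations of reduced algebras}
The next lemma takes the place of the comparison of asymptotic cones in \cite[\S5 and \S7]{To23}.

\begin{Lemma}\label{L:deformation}
Let $U=\bigcup_{r\ge0}U_r$ be a commutative filtered algebra with $\dim U_r<\infty$, and let
$\Lambda\onto\gr U$ be a surjective homomorphism from a finitely generated reduced algebra.
Suppose that $\sigma:\Comp\Spec\Lambda\to\Comp\Spec U$ is a dimension preserving injection. Then
$\sigma$ is bijective, $U$ is reduced and $\Lambda\cong\gr U$.
\end{Lemma}

\begin{proof}
Let $\p_1,\dots,\p_l$ be the minimal primes of $U$ in the image of $\sigma$, ordered so that the
numbers $m_k=\dim U/\p_k$ are non-increasing. Put $I_0=U$ and $I_k=\p_1\cap\dots\cap\p_k$, and let
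$\bar I_k\subseteq\Lambda$ be the preimage of $\gr I_k$.

The module $I_{k-1}/I_k$ is a nonzero ideal of the domain $U/\p_k$, so its support has dimension
$m_k$. The same holds for the $\Lambda$-module $\bar I_{k-1}/\bar I_k=\gr(I_{k-1}/I_k)$. Indeed
this module is finitely generated, so both dimensions equal the order of growth of
$r\mapsto\dim\,(I_{k-1}\cap U_r)/(I_k\cap U_r)$.

We choose, by induction on $k$, distinct components $Z_1,\dots,Z_l$ of $\Spec\Lambda$ such that
$\dim Z_k=m_k$ and $\bar I_k$ vanishes on $Z_k$. Suppose that $Z_1,\dots,Z_{k-1}$ have been chosen,
and let $Z'$ be the union of the other components, whose dimensions are $m_k,\dots,m_l$. The ideal
$\bar I_{k-1}$ vanishes on $Z_1,\dots,Z_{k-1}$. Since $\Lambda$ is reduced, it is annihilated by
the ideal of $Z'$. The support of $\bar I_{k-1}/\bar I_k$ is thus a closed subset of $Z'$ of
dimension $m_k=\dim Z'$, and so it contains a component $Z_k$ of $Z'$ of that dimension. As
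$\bar I_k$ annihilates this module, it vanishes on $Z_k$.

Now $\bar I_l$ vanishes on every component of $\Spec\Lambda$, so $\bar I_l=0$. Hence
$\Lambda\to\gr U$ is injective and $\p_1\cap\dots\cap\p_l=0$, which proves the lemma.
\end{proof}

\section{Slodowy slices and polynomial matrices}\label{s:matrices}

\subsection{The general linear Lie algebra}
Let $V=\C^N$ and let $\{e,h,f\}\subseteq\gl_N$ be an $\fsl_2$-triple, where $e$ has Jordan blocks
of sizes $\lambda_1\le\dots\le\lambda_n$. Choose a basis $v_1,\dots,v_n$ of $\Ker f\subseteq V$ with
$hv_i=(1-\lambda_i)v_i$. The vectors $e^kv_i$ with $0\le k<\lambda_i$ form a basis of $V$.

Write $\Ms:=\Mat_n(R[t])$ and $t^\lambda:=\diag(t^{\lambda_1},\dots,t^{\lambda_n})$. We say that
$C\in\Mat_n(\Rt)$ is \emph{small} if
$$\deg C_{ij}<\min(\lambda_i,\lambda_j)\quad\text{for all }i,j.$$

Let $K_r=\Ker f^r\subseteq V_R$. It has basis $\{e^kv_i\mid k<\min(r,\lambda_i)\}$. If
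$x\in e+(\gl_N^f)_R$ then $x-e$ preserves $K_r$, whilst $eK_r\subseteq K_{r+1}$. By induction on
$k$ it follows that
\begin{equation}\label{e:triangular}
x^kv_i-e^kv_i\in K_k\quad\text{for all }k\ge0.
\end{equation}

\begin{Lemma}\label{L:presentation}
Let $x\in e+(\gl_N^f)_R$, and regard $V_R$ as an $R[t]$-module with $t$ acting as $x$.
\begin{enumerate}
\item There is a unique $P=P_x\in\Ms$ such that $P-t^\lambda$ is small and $\sum_iP_{ij}(x)v_i=0$
for all $j$. The vectors $v_i$ induce an isomorphism $R[t]^n/PR[t]^n\cong V_R$.
\item Every element of $\Ms$ is congruent modulo $P\Ms+\Ms P$ to a small element of $\Ms$. If $x=e$
this element is unique.
\item The morphism $x\mapsto P_x$ is injective on closed points.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{e:triangular} the vectors $x^kv_i$ with $k<\min(r,\lambda_i)$ form a basis of $K_r$, and
$x^{\lambda_j}v_j\in K_{\lambda_j}$. Expanding $x^{\lambda_j}v_j$ in the basis of $K_{\lambda_j}$
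gives the existence and uniqueness of $P$. Apart from the term $t^{\lambda_j}$ on the diagonal,
the $j$th column of $P$ has degree less than $\lambda_j$. By induction on degree,
$R[t]^n/PR[t]^n$ is therefore spanned by the products of $t^k$ with the $i$th basis vector, for
$k<\lambda_i$. These map to a basis of $V_R$, and (1) follows.

Up to terms of lower degree, $PE_{ij}$ equals $t^{\lambda_i}E_{ij}$ and $E_{ij}P$ equals
$t^{\lambda_j}E_{ij}$. So the first part of (2) also follows by induction on degree. The second
part is clear, since $P_e=t^\lambda$.

Suppose that $P_x=P_{x'}$ for closed points $x=e+z$ and $x'=e+z'$. By (1) there is an automorphism
$1+w$ of $V$ which intertwines $x$ with $x'$ and sends each $x^kv_i$ to $(x')^kv_i$. Both vectors
equal $e^kv_i$ up to terms of lower $h$-weight, so $w$ has only negative $\ad h$-weights. The
intertwining relation reads
$$[w,e]=(z'-z)+z'w-wz.$$
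If $w\neq0$, let $w_0$ be its component of highest weight. Since $z$ and $z'$ have no positive
weights, $[w_0,e]$ is a weight component of $z'-z$. It therefore lies in
$\gl_N^f\cap[\gl_N,e]=0$. This is impossible, because $\ad e$ is injective in negative weights.
Hence $w=0$ and $x=x'$.
\end{proof}

We can already treat type {\sf A}, which serves as a model for the other types.

\begin{Proposition}\label{P:typeA}
The scheme $\Fc(\gl_N,e)$ is an affine space, and $\Fc(\fsl_N,e)$ is reduced.
\end{Proposition}

\begin{proof}
Let $\g=\gl_N$. The $R[t]$-module $V_R$ has two free resolutions of length one, given by $t-x$ and
by $P=P_x$. Using them to compute $\operatorname{Ext}^1_{R[t]}(V_R,V_R)$ we find
$$\g_R/[x,\g_R]\cong\Ms/(P\Ms+\Ms P).$$
The case $x=e$ shows that the small matrices over $\C[t]$ form a space of dimension $\dim\g^f$. By
Lemma~\ref{L:presentation}(3) and \cite{Ru95}, the map $x\mapsto P_x-t^\lambda$ is an isomorphism
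onto this space.

By Lemmas~\ref{L:cokernel} and \ref{L:presentation}(2), the point $x$ lies in $\Fc(\g,e)$ if and
only if $P\Ms+\Ms P$ contains no nonzero small matrix. The matrices $E_{ii}P-PE_{ii}$ are small, so
this condition forces $P=\diag(p_1,\dots,p_n)$. For diagonal $P$ it says that, when $i<j$, the
ideal $(p_i,p_j)$ has no nonzero element of degree less than $\lambda_i$. Equivalently,
$p_1\mid p_2\mid\dots\mid p_n$. So the non-leading coefficients of
$p_1,p_2/p_1,\dots,p_n/p_{n-1}$ identify $\Fc(\gl_N,e)$ with an affine space. Finally,
$\Fc(\gl_N,e)=\Fc(\fsl_N,e)\times\mathbb A^1$.
\end{proof}

\subsection{Orthogonal and symplectic Lie algebras}
From now on $\g$ is the Lie algebra of a non-degenerate form on $V$ with
$\langle v,w\rangle=\ve\langle w,v\rangle$, and $\{e,h,f\}\subseteq\g$.

The isotypic components of the $\fsl_2$-module $V$ are orthogonal. On the lowest weight vectors of
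weight $1-m$ the form $\langle v,e^{m-1}w\rangle$ is non-degenerate. It is symmetric if
$(-1)^m=-\ve$, and alternating otherwise. The indexes which are not single can therefore be grouped
into \emph{pairs} $\{i,i+1\}$ with $\lambda_i=\lambda_{i+1}$. A \emph{cell} is a pair or a set
consisting of one single index. Block matrices will refer to the partition of $\{1,\dots,n\}$ into
cells, unless we say otherwise. Let $i\mapsto i'$ be the involution whose orbits are the cells.

Let $J$ be block diagonal, with blocks $(1)$ at single indexes and
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ at pairs. We choose the $v_i$ so that
\begin{equation}\label{e:Gram}
\langle v_k,e^rv_i\rangle=\delta_{r,\lambda_i-1}(J^{-1})_{ki}.
\end{equation}
For a matrix $C$ over $\Rt$ put $C^*(t):=C(-t)^\top$. Let
$\Hc:=\{C\in\Mat_n(\C[t])\mid C^*=-\ve C\}$, and let $\Sigma\subseteq\Hc$ be the subspace of small
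matrices. Note that $t^\lambda J\in\Hc$.

\begin{Lemma}\label{L:hermitian}
Let $x\in e+\g^f_R$.
\begin{enumerate}
\item The matrix $A_x:=P_xJ$ lies in $t^\lambda J+\Sigma_R$.
\item If $Q\in\Ms$ and $V_R\cong R[t]^n/QR[t]^n$ as $R[t]$-modules, then $\g_R/[x,\g_R]$ is
isomorphic to the $(-\ve)$-eigenspace of $*$ on $\Ms/(Q\Ms+\Ms Q^*)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $P=P_x$, and define a matrix $F$ over $\Rt$ by $F_{ki}=\langle v_k,(t-x)^{-1}v_i\rangle$. Since
$x\in\g_R$ we have $F^*=-\ve F$. The product $FP$ is polynomial, because
$$(FP)_{kj}=\sum_i\big\langle v_k,(t-x)^{-1}\big(P_{ij}(t)-P_{ij}(x)\big)v_i\big\rangle.$$
The vector $v_i\in f^{\lambda_i-1}V$ is orthogonal to $K_{\lambda_i-1}$. So for $r<\lambda_i$
formula \eqref{e:triangular} gives $\langle x^rv_k,v_i\rangle=\langle e^rv_k,v_i\rangle$, that is,
$\langle v_k,x^rv_i\rangle=\langle v_k,e^rv_i\rangle$. By \eqref{e:Gram} this means that
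$Ft^\lambda=J^{-1}+O(t^{-1})$. Also $t^{-\lambda}P=1+O(t^{-1})$, and so the polynomial matrix $FP$
equals $J^{-1}$. Hence $A_x=F^{-1}$ satisfies $A_x^*=-\ve A_x$. Multiplication by $J$ preserves
smallness, which proves (1).

The form identifies the $\g$-module $\g$ with the $(-\ve)$-eigenspace of the flip on $V\otimes V$.
The cokernel of $x\otimes1+1\otimes x$ on $V_R\otimes_RV_R$ is the tensor product over $R[t]$ of
two copies of $V_R$, with $t$ acting as $x$ on the first and as $-x$ on the second. The map
$a\otimes b\mapsto ab^*$, for column vectors $a,b\in R[t]^n$, identifies this tensor product with
$\Ms/(Q\Ms+\Ms Q^*)$ and carries the flip to $*$. This proves (2).
\end{proof}

We call $A\in t^\lambda J+\Sigma_R$ \emph{stiff} if it has the following property:
\begin{equation}\label{e:stiff}
\text{whenever $B\in\Ms$ and $BA+AB^*$ is small, we have $BA+AB^*=0$.}
\end{equation}

\begin{Proposition}\label{P:model}
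The map $x\mapsto A_x$ is an isomorphism $e+\g^f\to t^\lambda J+\Sigma$. It identifies the
$R$-points of $\Fc(\g,e)$ with the stiff matrices in $t^\lambda J+\Sigma_R$.
\end{Proposition}

\begin{proof}
Write $A=A_x$ and $T_A=\{BA+AB^*\mid B\in\Ms\}$. The projection $C\mapsto\frac12(C-\ve C^*)$ of
$\Ms$ onto $\Hc_R$ maps $A\Ms+\Ms A$ onto $T_A$, and it preserves smallness. So
Lemma~\ref{L:hermitian}(2), with $Q=A$, gives $\g_R/[x,\g_R]\cong\Hc_R/T_A$. Multiplying
Lemma~\ref{L:presentation}(2) on the right by $J$ and projecting, we see that
\begin{equation}\label{e:onto}
\Sigma_R\longrightarrow\Hc_R/T_A
\end{equation}
is surjective, and bijective when $x=e$. In particular $\dim\Sigma=\dim\g^f$, and the first
assertion follows from Lemma~\ref{L:presentation}(3) and \cite{Ru95}. By Lemma~\ref{L:cokernel},
the point $x$ lies in $\Fc(\g,e)$ if and only if \eqref{e:onto} is injective. This is
condition~\eqref{e:stiff}.
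\end{proof}

\section{Abelian quotients in orthogonal and symplectic types}\label{s:abelian}

\subsection{The Gauss decomposition of a stiff matrix}
Fix a stiff matrix $A\in t^\lambda J+\Sigma_R$.

\begin{Lemma}\label{L:Gauss}
There is a unique factorisation $A=LDJL^*$ over $\Rt$ such that:
\begin{enumerate}
\item $L-1=O(t^{-1})$ is strictly lower triangular, and its $(j,k)$ entry is zero unless $j$ and
$k$ are both single;
\item $D=\diag(d_1,\dots,d_n)$ with $d_i=d_{i'}\in t^{\lambda_i}\big(1+t^{-2}R[[t^{-2}]]\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $B$ be a constant matrix of trace zero, supported on the diagonal block of a pair. Then
$Bt^\lambda J+t^\lambda JB^*=0$. So $BA+AB^*$ is small, and hence zero. This invariance under
$\fsl_2$ shows that the rows and columns of $A$ indexed by the pair vanish outside the diagonal
block, and that this block is a multiple of
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

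It remains to factorise the submatrix of $A$ on the single indexes. Its first diagonal entry $a$ is
monic, hence invertible in $\Rt$, and the entries below it have smaller degree. Since $A^*=-\ve A$,
the submatrix has the form
$$\begin{pmatrix}a&ac^*\\ac&C\end{pmatrix}
=\begin{pmatrix}1&0\\c&1\end{pmatrix}
\begin{pmatrix}a&0\\0&C-acc^*\end{pmatrix}
\begin{pmatrix}1&c^*\\0&1\end{pmatrix}$$
with $c=O(t^{-1})$. The entries of $acc^*$ have degree less than $\deg a$, and the $\lambda_i$ are
non-decreasing. So $C-acc^*$ has the same symmetry as $C$, and it again differs from the
corresponding part of $t^\lambda$ by a small matrix. We may therefore continue by induction. The
parity of the $d_i$ follows from $(DJ)^*=-\ve DJ$. Uniqueness holds because $AJ^{-1}=LDL^*$ is an
ordinary triangular factorisation.
\end{proof}

Put $\Delta:=DJ$. The next lemma is the heart of the proof.

\begin{Lemma}\label{L:key}
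Let $\Omega\in\Mat_n(\Rt)$ satisfy
\begin{equation}\label{e:symmetry}
\Omega\Delta+\Delta\Omega^*=0,
\end{equation}
and put $B=L\Omega L^{-1}$. If the entries of $B$ in and above the diagonal blocks are
polynomials, then all entries of $B$ are polynomials.
\end{Lemma}

\begin{proof}
Write $B=B_++B_-$ with $B_+\in\Ms$ and $B_-=O(t^{-1})$. By hypothesis $B_-$ is strictly block lower
triangular. Hence $(B_-A)_{jk}=\sum_{l<j}(B_-)_{jl}A_{lk}$, and here
$\deg A_{lk}\le\min(\lambda_l,\lambda_k)\le\min(\lambda_j,\lambda_k)$. It follows that $B_-A$ is
small, and so is $AB_-^*=-\ve(B_-A)^*$.

By \eqref{e:symmetry} we have $BA+AB^*=0$. Therefore $B_+A+AB_+^*=-(B_-A+AB_-^*)$ is small, and both
sides vanish by \eqref{e:stiff}. This says that $\Omega_-:=L^{-1}B_-L$ satisfies
$\Omega_-\Delta=-\Delta\Omega_-^*$. The left side is strictly block lower triangular and the right
side is strictly block upper triangular. So $\Omega_-=0$, and $B=B_+$.
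\end{proof}

\subsection{The classification of stiff matrices}
For an $R$-point $(q,y)$ of $X_\lambda$ we set $y_0=0$ and $d_0=1$, and define
\begin{equation}\label{e:normalform}
A(q,y):=LDJL^*,\qquad L=1+t^{-1}\sum_{i=1}^{n-1}y_iE_{i+1,i},\qquad
d_i=d_{i-1}\big(q_i+t^{-2}y_{i-1}^2\big),
\end{equation}
where $D=\diag(d_1,\dots,d_n)$. These $L$ and $D$ satisfy (1) and (2) of Lemma~\ref{L:Gauss}.

\begin{Proposition}\label{P:necessary}
Every stiff matrix $A\in t^\lambda J+\Sigma_R$ equals $A(q,y)$ for a unique $R$-point $(q,y)$ of
$X_\lambda$.
\end{Proposition}

\begin{proof}
Uniqueness follows from the uniqueness in Lemma~\ref{L:Gauss}. For existence we take $L$ and $D$
from that lemma and apply Lemma~\ref{L:key} to two families of matrices. Note that $gE_{ii}$
satisfies \eqref{e:symmetry} whenever $i$ is single and $g\in\Rt$ is odd.

\smallskip
\emph{Step (i).} Let $i$ be single and take $\Omega=tE_{ii}$. Then $B_{jk}=tL_{ji}(L^{-1})_{ik}$.
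This vanishes unless $j\ge i\ge k$, and $B_{ii}=t$. By Lemma~\ref{L:key} all the $B_{jk}$ are
polynomials. For $j>i$ and $k<i$ it follows that $B_{ji}=tL_{ji}$ and $B_{ik}=t(L^{-1})_{ik}$ are
constants, and that $B_{jk}=0$, since it has negative degree. Letting $i$ vary, we obtain a strictly
lower triangular matrix $Y\in\Mat_n(R)$ such that
\begin{equation}\label{e:Y}
L=1+t^{-1}Y,\qquad L^{-1}=1-t^{-1}Y,\qquad Y_{ji}Y_{ik}=0\ \text{ for all }i,j,k.
\end{equation}
Define $y_i:=Y_{i+1,i}$ and $q_i:=d_i/d_{i-1}-t^{-2}y_{i-1}^2$, with $y_0=0$ and $d_0=1$. Then
$y_iy_{i+1}=0$, and the series $q_i$ has the required leading term and parity. It remains to show
that the $q_i$ are polynomials, that $Y_{ji}=0$ for $j>i+1$, and that
\begin{equation}\label{e:remaining}
q_{i+1}(0)\,y_{i+1}=q_{i+1}(0)\,y_{i-1}=0\qquad(0\le i<n).
\end{equation}
Here $y_k=0$ for $k\notin\{1,\dots,n-1\}$.

The case $i=0$ is immediate: $q_1=d_1$ is an entry of $A$, and if the index $1$ is single and $n>1$
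then so is $t^{-1}y_1q_1=A_{21}$. If $\{i,i+1\}$ is a pair then $q_{i+1}=1$, the $i$th column of $Y$
is zero and $y_{i-1}=y_{i+1}=0$, so there is nothing to prove.

\smallskip
\emph{Step (ii).} Suppose that $i$ and $i+1$ lie in different cells. Let $I$ be the union of these
two cells, and let $I_-$ and $I_+$ be the sets of indexes before and after $I$. We use these sets
as subscripts to denote submatrices. Put
$$u=t^{-1}y_i,\qquad\rho=d_{i+1}/d_i,\qquad E=E_{i,i+1},\qquad E'=JE^*J^{-1}=\pm E_{(i+1)',i'},$$
and take
$$\Omega=E-\rho E'+u(E_{ii}-E_{i+1,i+1}).$$
The matrix $E-\rho E'=E-\Delta E^*\Delta^{-1}$ satisfies \eqref{e:symmetry}, because
$\Delta^*=-\ve\Delta$. So does the last term, because $u$ is odd and vanishes unless $i$ and $i+1$
are single.

We have $L_{II}=1+uE_{i+1,i}$ and $q_{i+1}=\rho-u^2$. With $C:=E-q_{i+1}E'$ we claim that
$$L_{II}\Omega L_{II}^{-1}=C,\qquad\Omega L_{II}^{-1}=C-uE_{i+1,i+1},\qquad L_{II}\Omega=C+uE_{ii}.$$
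If one of the two cells is a pair then $u=0$ and this is trivial. Otherwise it is checked by
multiplying the matrices
$$L_{II}=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad
\Omega=\begin{pmatrix}u&1\\-\rho&-u\end{pmatrix},\qquad
C=\begin{pmatrix}0&1\\u^2-\rho&0\end{pmatrix}.$$
By \eqref{e:Y} we have $Y_{j,i+1}u=uY_{ik}=0$ for all $j,k$. Therefore $B=L\Omega L^{-1}$ satisfies
$$B_{II}=C,\qquad B_{I_+I}=t^{-1}Y_{I_+I}\,C,\qquad B_{II_-}=-t^{-1}C\,Y_{II_-},$$
and its other nonzero entries lie in $B_{I_+I_-}$. The only nonzero entry in or above the diagonal
blocks is $B_{i,i+1}=1$, so $B$ is polynomial by Lemma~\ref{L:key}.

Let $j\in I_+$ and $k\in I_-$. Up to sign, the entries of $B$ in positions $((i+1)',i')$, $(j,i+1)$,
$(j,i')$ and $((i+1)',k)$ are
$$q_{i+1},\qquad t^{-1}Y_{ji},\qquad t^{-1}q_{i+1}Y_{j,(i+1)'},\qquad t^{-1}q_{i+1}Y_{i'k}.$$
The first shows that $q_{i+1}$ is a polynomial. The second shows that $Y_{ji}=0$ for $j\in I_+$,
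and hence for all $j>i+1$, since an index $j>i+1$ in $I$ is not single. If $i+1$ is single then the
third, with $j=i+2$, gives $q_{i+1}(0)y_{i+1}=0$; otherwise $y_{i+1}=0$. If $i$ is single then the
fourth, with $k=i-1$, gives $q_{i+1}(0)y_{i-1}=0$; otherwise $y_{i-1}=0$. This proves
\eqref{e:remaining}.
\end{proof}

\begin{Proposition}\label{P:sufficient}
For every $R$-point $(q,y)$ of $X_\lambda$ the matrix $A=A(q,y)$ lies in $t^\lambda J+\Sigma_R$ and
is stiff.
\end{Proposition}

\begin{proof}
By Proposition~\ref{P:model}, both assertions amount to the vanishing of certain regular functions
on $X_\lambda$. Since $X_\lambda$ is reduced we may assume that $R=\C$.

The set $\Theta=\{i\mid y_i\neq0\}$ contains no two consecutive indexes. Put $p_i=t^{-1}d_i$ and
$p_{i+1}=td_{i+1}$ for $i\in\Theta$, and put $p_j=d_j$ for all other $j\ge0$. Then
$$\frac{p_i}{p_{i-1}}=\begin{cases}t^2q_i+y_{i-1}^2&\text{if }i-1\in\Theta,\\
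t^{-m}q_i,\ \text{ where }m=|\Theta\cap\{i-2,i\}|,&\text{otherwise.}\end{cases}$$
If $m\ge1$ then $q_i(0)=0$ by \eqref{e:relations}. If $m=2$ then $i-1$ and $i$ are both single, so
$q_i$ is even and hence divisible by $t^2$. Thus $p_1\mid p_2\mid\dots\mid p_n$ are monic
polynomials, each of them even or odd.

The matrix $A$ agrees with $DJ$, except that for $i\in\Theta$ its submatrix on $\{i,i+1\}$ is
$$p_i\begin{pmatrix}t&-y_i\\y_i&tq_{i+1}\end{pmatrix}.$$
So $A\in t^\lambda J+\Sigma$, and $A=A_x$ for some $x\in e+\g^f$. The $2\times2$ matrix which
multiplies $p_i$ has an invertible entry and determinant $p_{i+1}/p_i$. Hence $A$ is equivalent
over $\C[t]$ to $Q=\diag(p_1,\dots,p_n)$, and $V\cong\C[t]^n/Q\,\C[t]^n$.

Put $\mu_i=\deg p_i$. The space $\Ms/(Q\Ms+\Ms Q^*)$ has a basis consisting of the $t^kE_{ij}$ with
$k<\min(\mu_i,\mu_j)$, and $(t^kE_{ij})^*=(-1)^kt^kE_{ji}$. By Lemma~\ref{L:hermitian}(2),
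$$\dim\g^x=\sum_{i=1}^n(n-i)\mu_i+\sum_{i=1}^n\#\{0\le k<\mu_i\mid(-1)^k=-\ve\}.$$
The same formula with $\lambda$ in place of $\mu$ gives $\dim\g^e$. We pass from $\lambda$ to $\mu$
by replacing $(\lambda_i,\lambda_{i+1})$ with $(\lambda_i-1,\lambda_{i+1}+1)$ for each
$i\in\Theta$. Each replacement lowers the first sum by one. It raises the second by one, because
$(-1)^{\lambda_i-1}=\ve$ and $(-1)^{\lambda_{i+1}}=-\ve$. So $\dim\g^x=\dim\g^e$, and $A$ is stiff
by Lemma~\ref{L:cokernel} and Proposition~\ref{P:model}.
\end{proof}

\subsection{The proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{T:presentation}]
By Propositions~\ref{P:model}, \ref{P:necessary} and \ref{P:sufficient}, the map
$(q,y)\mapsto A(q,y)$ gives a bijection from the $R$-points of $X_\lambda$ to those of $\Fc(\g,e)$.
It is natural in $R$, and so it is an isomorphism of schemes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
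The algebra $S(\g,e)^\ab$ is reduced, by Proposition~\ref{P:typeA} in type {\sf A} and by
Theorem~\ref{T:presentation} in the other types. By Lemma~\ref{L:cokernel} it is therefore
$\C[e+X]$. The Poisson bracket of $S(\g,e)=\gr U(\g,e)$ is induced by the commutator, so the
surjection $S(\g,e)\onto\gr(U(\g,e)^\ab)$ factors through $S(\g,e)^\ab$.

By Premet's theorem the map \eqref{e:Premet} has a dimension preserving section $\sigma$.
Lemma~\ref{L:deformation}, with $\Lambda=S(\g,e)^\ab$ and $U=U(\g,e)^\ab$, shows that $\sigma$ is
bijective. So \eqref{e:Premet} is the inverse of $\sigma$, and the theorem follows.
\end{proof}

\begin{Remark}
Lemma~\ref{L:deformation} also shows that $U(\g,e)^\ab$ is reduced and that
$$\gr(U(\g,e)^\ab)\cong S(\g,e)^\ab=\C[e+X]$$
for $\g$ classical. These facts were first proved in \cite{To23}, and they are the properties of the
abelian quotients used in \cite[\S9]{To23} to determine the image of Losev's orbit method map.
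\end{Remark}

\begin{thebibliography}{LPTTW25}

\bibitem[BG18]{BG18} J.~Brown and S.~M.~Goodwin, \emph{On the variety of 1-dimensional
representations of finite $W$-algebras in low rank}, J. Algebra \textbf{511} (2018);
arXiv:1708.08609.

\bibitem[BK06]{BK06} J.~Brundan and A.~Kleshchev, \emph{Shifted Yangians and finite $W$-algebras},
Adv. Math. \textbf{200} (2006), 136--195.

\bibitem[DKV18]{DKV18} A.~De Sole, V.~G.~Kac and D.~Valeri, \emph{A Lax type operator for quantum
finite $W$-algebras}, Selecta Math. \textbf{24} (2018); arXiv:1707.03669.

\bibitem[GG02]{GG02} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices},
Int. Math. Res. Not. (2002), no.~5, 243--255; arXiv:math/0105225.

\bibitem[GTW23]{GTW23} S.~M.~Goodwin, L.~Topley and M.~Westaway, \emph{On induced completely prime
primitive ideals in enveloping algebras of classical Lie algebras}, arXiv:2311.10603.

\bibitem[Im05]{Im05} A.~E.~Im Hof, \emph{The sheets of a classical Lie algebra}, doctoral thesis,
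Universit\"at Basel, 2005.

\bibitem[Lo10]{Lo10} I.~Losev, \emph{Quantized symplectic actions and $W$-algebras},
J. Amer. Math. Soc. \textbf{23} (2010), 35--59.

\bibitem[LPTTW25]{LPTTW25} K.~Lu, Y.-N.~Peng, L.~Tappeiner, L.~Topley and W.~Wang, \emph{Shifted
twisted Yangians and finite $W$-algebras of classical type}, arXiv:2505.03316.

\bibitem[LWW25]{LWW25} K.~Lu, W.~Wang and A.~Weekes, \emph{Shifted twisted Yangians and affine
Grassmannian islices}, arXiv:2510.10652.

\bibitem[MV22]{MV22} I.~Mirkovi\'c and M.~Vybornov, \emph{Comparison of quiver varieties, loop
Grassmannians and nilpotent cones in type A}, Adv. Math. \textbf{407} (2022).

\bibitem[Pr02]{Pr02} A.~Premet, \emph{Special transverse slices and their enveloping algebras},
Adv. Math. \textbf{170} (2002), 1--55.

\bibitem[Pr10]{Pr10} A.~Premet, \emph{Commutative quotients of finite $W$-algebras},
Adv. Math. \textbf{225} (2010), 269--306; arXiv:0809.0663.

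\bibitem[PT14]{PT14} A.~Premet and L.~Topley, \emph{Derived subalgebras of centralisers and finite
$W$-algebras}, Compos. Math. \textbf{150} (2014), 1485--1548; arXiv:1301.4653.

\bibitem[Ru95]{Ru95} W.~Rudin, \emph{Injective polynomial maps are automorphisms},
Amer. Math. Monthly \textbf{102} (1995), 540--543.

\bibitem[TT24]{TT24} L.~Tappeiner and L.~Topley, \emph{Shifted twisted Yangians and Slodowy slices
in classical Lie algebras}, arXiv:2406.05492.

\bibitem[To23]{To23} L.~Topley, \emph{One dimensional representations of finite $W$-algebras, Dirac
reduction and the orbit method}, Invent. Math. \textbf{234} (2023); arXiv:2102.00903.

\end{thebibliography}

\end{document}
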